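\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}

\title[Ellipticity of singular quartic double spaces]{Algebraic ellipticity
of resolutions of singular quartic double spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic ellipticity, quartic double space, resolution of
singularities, Artin--Mumford threefold, birational involution}

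\begin{document}

\begin{abstract}
We prove that a quartic double solid with arbitrary singularities has a
resolution that is algebraically elliptic in Gromov's sense, unless it is a
cone over an elliptic curve. The same holds in every dimension for quartic
double spaces with isolated singularities. The Artin--Mumford threefold is
algebraically elliptic, and so is every small algebraic resolution of a
complex nodal quartic double solid. We also show that the smooth locus of any
normal quartic double space, other than a cone over an elliptic curve, is
algebraically elliptic.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.
Varieties are irreducible, and a \emph{resolution} is a proper birational
morphism from a smooth variety. A smooth variety $Y$ is \emph{algebraically
elliptic}, or \emph{elliptic} for short, if there are a vector bundle
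$E\to Y$ and a morphism $s\colon E\to Y$ such that, for each $y\in Y$, the
restriction $s|_{E_y}$ sends the origin to $y$ and is submersive there
\cite{Gro}. Elliptic varieties are unirational. Gromov asked whether the
converse holds for smooth complete varieties.

The answer is positive for retract rational varieties, by Banecki \cite{Ban};
see \cite{Kal} for the nonprojective case. It is also positive for smooth
cubic hypersurfaces, by Kaliman and Zaidenberg \cite{KZ}, and for smooth
quartic double spaces, by Dvorsky, Kaliman and Zaidenberg \cite{DKZ}. Other
smooth Fano threefolds are treated in \cite{DKZ2,Zai}. Less is known about
resolutions of singular Fano varieties. Ciliberto and Zaidenberg \cite{CZ}
found elliptic small resolutions of some rational nodal quartic double solids,
and \cite{DKZ3} provides elliptic resolutions for general members of a family
of irrational quartic threefolds with sixteen nodes.

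Here we extend the theorem of \cite{DKZ} to singular varieties. For $n\ge2$,
a \emph{quartic double $n$-fold} is a hypersurface
\[
 X=\{w^2=F(z_0,\ldots,z_n)\}\subset\PP(1^{n+1},2),
\]
where $F$ is any quartic form that is not a square. Let
$\pi\colon X\to\PP^n$ be the projection and $B=\{F=0\}$ its branch divisor.
The \emph{Jacobian ideal} $\JJ\subset\OO_X$ is generated by $w$ and the
partial derivatives of $F$; its zero set is $\Sing X$. We call $X$ a
\emph{cone} if $F$ does not involve $z_0$ in suitable coordinates, and an
\emph{elliptic cone} if $F$ is a squarefree form in two of the coordinates.

\begin{theorem}\label{thm:main}
Let $X$ be a quartic double $n$-fold that is not an elliptic cone. Suppose
that $n=3$ or that $X$ has isolated singularities. Then $X$ has an
algebraically elliptic projective resolution $\widetilde X\to X$ that is an
isomorphism over $X_\reg$. Moreover, $\widetilde X$ can be chosen so that every
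resolution factoring through it is algebraically elliptic.

If $X$ is not a cone, then every resolution $Y\to X$ for which $\JJ\OO_Y$ is
invertible is algebraically elliptic.
\end{theorem}

No condition is imposed on the type of the singularities. For smooth $X$ one
has $\JJ=\OO_X$, and the case $Y=X$ is \cite[Theorem~1.1]{DKZ}. An elliptic
cone is birational to the product of an elliptic curve and $\PP^{n-1}$, so it
has no elliptic resolution. Thus the theorem determines exactly which quartic
double solids have an elliptic resolution.

At an ordinary double point, $\JJ$ is the maximal ideal. This gives the first
part of the next corollary.

\begin{corollary}\label{cor:nodal}
Let $X$ be a quartic double $n$-fold with only ordinary double points.
\begin{itemize}
\item[(a)] The blow-up of $X$ at its singular points is algebraically elliptic.
\item[(b)] If $n=3$ and $k=\mathbb C$, then every small resolution of $X$ by
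an algebraic variety is algebraically elliptic.
\end{itemize}
\end{corollary}

Part (a) applies to the threefold of Artin and Mumford \cite{AM}. This
threefold has torsion in its third integral cohomology group, so it is not
retract rational. Part (b) completes, as far as ellipticity is concerned, the
study of small resolutions begun in \cite{CZ}. As in
\cite[Corollary~1.3]{DKZ}, we also obtain the following.

\begin{corollary}\label{cor:cone}
The resolution $\widetilde X$ in Theorem~\ref{thm:main} can be chosen so that,
for every ample line bundle $L$ on it, the complement of the zero section in
$L^{-1}$ is algebraically elliptic.
\end{corollary}

For the smooth locus we need no restriction on the dimension of $\Sing X$
beyond normality. The next theorem extends the quartic double case of the
removal theorem \cite[Theorem~1.4]{DKZ}.

\begin{theorem}\label{thm:reg}
Let $X$ be a normal quartic double $n$-fold that is not an elliptic cone, and
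let $Z\subset X$ be a closed subset of codimension at least two containing
$\Sing X$. Then $X\setminus Z$ is algebraically elliptic.
\end{theorem}

A positive answer to Gromov's question would imply that every smooth complete
model of a quartic double space, elliptic cones excepted, is elliptic. We do
not prove this. Theorem~\ref{thm:main} leaves open the case of nonisolated
singularities for $n\ge4$, and it does not treat all smooth models of a given
$X$.

The sprays of \cite{DKZ} are built from involutions $i_p$, $p\in X$, which act
as reflections on the genus-one curves lying over the lines through $\pi(p)$.
For general $p$, the involution $i_p$ fixes the nodes of $X$, so these sprays
do not help to leave an exceptional divisor. We instead let the center $p$
depend on the point being moved. Let $\rho\colon Y\to X$ be a resolution with
$\JJ\OO_Y$ invertible, and let $x=\rho(y)$ be an isolated singular point. We
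choose $p(z)$, for $z$ near $y$, so that $p(y)$ lies over a line through
$\pi(x)$ whose preimage is reducible. After a correction of finite order along
the exceptional divisor, the map
\[
 u(z)=i_{p(z)}(\rho(z))
\]
becomes regular at $y$ and takes values in $X_\reg$. It may contract the
exceptional divisor, so sprays cannot be pulled back along it. However, $z$
can be recovered rationally from $u(z)$ and one more parameter. An adaptation
of Banecki's argument turns this rational identity into a regular retraction,
which yields sprays at $y$.

Section~\ref{sec:criterion} contains the resulting criterion of ellipticity.
In Section~\ref{sec:involutions} we study the involutions on a singular
quartic double space and prove Theorem~\ref{thm:reg}. In
Section~\ref{sec:resolutions} we construct the map $u$ and prove
Theorem~\ref{thm:main} and its corollaries.

\section{An accessibility criterion}\label{sec:criterion}

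We use Gromov's localization principle in the following form.

\begin{lemma}[{\cite[Lemma~2.5]{KZ}, \cite[Lemma~2.1]{DKZ}}]\label{lem:local}
Let $Y$ be a smooth variety. Assume that each $y\in Y$ has a neighborhood $U$
and finitely many morphisms $S\colon U\times\A^1\to Y$ with $S(z,0)=z$, whose
velocities $\partial_tS(y,0)$ span $T_yY$. Then $Y$ is elliptic.
\end{lemma}

Let $V$ be a smooth quasiprojective variety of dimension $n$. A \emph{moving
family of involutions} on $V$ is a morphism $(a,x)\mapsto j_a(x)$ from an open
subset $\Omega\subset\A^n\times V$ to $V$ such that
\begin{itemize}
\item $(a,j_a(x))\in\Omega$ and $j_a(j_a(x))=x$ for all $(a,x)\in\Omega$;
\item for every $x\in V$, the map $a\mapsto j_a(x)$, defined where
$(a,x)\in\Omega$, is dominant.
\end{itemize}
This is the structure used in \cite[Proposition~2.3]{DKZ}, except that $V$
need not be complete. Given $x\in V$ and a dense open subset $V'\subset V$, a
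general $a\in\A^n$ has the following properties:
\begin{equation}\label{eq:general}
\begin{gathered}
 (a,x)\in\Omega,\qquad x'=j_a(x)\in V',\\
 b\mapsto j_b(x)\ \text{ and }\ b\mapsto j_b(x')\ \text{ are \'etale at }a.
\end{gathered}
\end{equation}
The first map is \'etale by generic smoothness. For the second, differentiate
the identity $j_b(j_b(x))=x$ at $b=a$.

In the next two lemmas, $V$ carries a moving family of involutions, $Y$ is a
smooth variety of the same dimension $n$, and $\OO$ is the local ring of a
closed point $y\in Y$. The first lemma is a variant of Gabber's presentation
lemma \cite[Theorem~3.1.1]{CHK}, with $V$ in place of an affine space.

\begin{lemma}\label{lem:presentation}
Let $u\colon(Y,y)\to V$ be a germ of a morphism, and let $h\in\OO$ be a nonzero
function vanishing at $y$. Then there is $a\in\OO^n$, with
$(a(y),u(y))\in\Omega$, such that $u'=j_a(u)$ is \'etale at $y$ and the subring
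$\OO'=\OO_{V,u'(y)}$ of $\OO$ contains an element $H$ satisfying
\[
 H\OO=h\OO,\qquad \OO=\OO'+H^r\OO\quad\text{for all }r\ge1.
\]
\end{lemma}

\begin{proof}
Choose an affine neighborhood $W\subset\A^M\subset\PP^M$ of $y$, with $y$ the
origin, on which $u$ and $h$ are regular. We may assume that all components of
$D=\{h=0\}\subset W$ pass through $y$. Give $D$ its reduced structure, and let
$\overline D$ be its closure in $\PP^M$. Let
\[
 \Gamma\subset\PP^n\times\overline D\times V
\]
be the closure of the graph of $(b,z)\mapsto j_b(u(z))$. Since
$\dim\Gamma\le2n-1$, the fibers $\Gamma_x\subset\PP^n\times\overline D$ have
dimension at most $n-1$ for $x$ in a dense open subset $V'\subset V$. Choose
$a_0$ satisfying \eqref{eq:general} for $u(y)$ and $V'$, and put
$x_0=j_{a_0}(u(y))$.

Consider the affine space of linear maps $\Lambda\colon k^{M+1}\to k^{n+1}$
with $\Lambda(1,0,\ldots,0)=(1,a_0)$. Fix $z\in\PP^M\setminus\{y\}$ and
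$b\in\PP^n$. The condition $\Lambda(z)=0$ has codimension $n+1$ in this space,
and the condition $[\Lambda(z)]=b$ has codimension $n$. Both $\overline D$ and
$\Gamma_{x_0}$ have dimension at most $n-1$. Hence a general $\Lambda$ defines
a morphism $\overline D\to\PP^n$ whose graph meets $\Gamma_{x_0}$ only at
$(a_0,y)$. Near $y$, the map $[\Lambda]$ is given by some $a\in\OO^n$ with
$a(y)=a_0$. The differential of $a$ at $y$ is general, so $u'=j_a(u)$ is
\'etale at $y$.

Let $D'\subset\overline D\times V$ be the closure of the graph of $u'|_D$. If
$(z,x)\in D'$, then $([\Lambda(z)],z,x)\in\Gamma$. So the fiber of the proper
map $D'\to V$ over $x_0$ is the single point $(y,x_0)$, near which $D'$ is
isomorphic to $D$. It follows that $\OO/\sqrt{h\OO}$ is a finite
$\OO'$-module, and therefore so is $\OO/h\OO$. As $u'$ is \'etale at $y$,
Nakayama's lemma shows that $\OO'\to\OO/h\OO$ is surjective. In the common
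completion of $\OO'$ and $\OO$, its kernel generates the ideal $(h)$. By
faithful flatness the kernel is principal, and a generator $H$ satisfies
$H\OO=h\OO$. The last assertion follows by iterating $\OO=\OO'+H\OO$.
\end{proof}

We say that $y$ is \emph{accessible from $V$} if there are a germ of a
morphism $u\colon(Y,y)\to V$ and rational maps
$v\colon Y\dashrightarrow\A^N$ and
$\Psi\colon V\times\A^N\dashrightarrow Y$ such that, for general $z\in Y$, the
map $\Psi$ is regular at $(u(z),v(z))$ and
\[
 \Psi(u(z),v(z))=z.
\]
Only $u$ is required to be regular at $y$, and it need not be dominant. The
next lemma makes all three maps regular. Its proof adapts that of
\cite[Proposition~3.1]{Ban}, where the ambient variety is an affine space.

\begin{lemma}\label{lem:retraction}
If $y$ is accessible from $V$, then there are a germ of a morphism
$(u',c)\colon(Y,y)\to V\times\A^{N'}$ and a rational map
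$\Phi\colon V\times\A^{N'}\dashrightarrow Y$, regular at $(u'(y),c(y))$, such
that $\Phi\circ(u',c)=\id$.
\end{lemma}

\begin{proof}
Embed an affine neighborhood $W$ of $y$ as a closed subvariety of $\A^M$, with
coordinate functions $f_1,\ldots,f_M$. Write
\[
 \Psi^*f_i=P_i/Q,\qquad P_i,Q\in\OO_{V,u(y)}[T_1,\ldots,T_N],\qquad
 Q(u,v)\ne0\ \text{ in }k(Y).
\]
Let $r$ be an integer greater than the degrees of all these polynomials. Choose
a nonzero $h\in\OO$ vanishing at $y$ such that $hv\in\OO^N$ and
$h/Q(u,v)\in\OO$. Take $a$, $u'$, $\OO'$ and $H$ as in
Lemma~\ref{lem:presentation}. Then
\[
 a=a'+H^ra'',\qquad v=v'+H^rv'',
\]
where $a'$ and $Hv'$ have entries in $\OO'$, while $a''$ and $v''$ have entries
in $\OO$. Put $c=(a'',v'')$ and $N'=n+N$, and denote the coordinates on
$\A^{N'}$ by $(A,T)$.

Let $R'$ be the local ring of $V\times\A^{N'}$ at $(u'(y),c(y))$, and let $R$
be that of $Y\times\A^{N'}$ at $(y,c(y))$. The map $u'\times\id$ makes $R$ a
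faithfully flat extension of $R'$. Let $\mathfrak c=(A-a'',T-v'')\subset R$ be
the ideal of the graph of $c$. Define
\[
 \widetilde u(x,A,T)=j_{a'(x)+H(x)^rA}(x),\qquad
 \widetilde v(x,A,T)=v'(x)+H(x)^rT.
\]
Here $\widetilde u$ is an $R'$-point of $V$ sending the closed point to $u(y)$,
and $H\widetilde v$ has entries in $R'$. Since $j_a(u')=u$, over $R$ we have
\[
 \widetilde u\equiv u,\qquad\widetilde v\equiv v\pmod{H^r\mathfrak c}.
\]
Let $P$ be one of the polynomials $P_i$, $Q$. Since $\deg P<r$ and
$Hv\in\OO^N$, we get
\[
 P(\widetilde u,\widetilde v)-P(u,v)\in H\mathfrak c\subset Q(u,v)\,\mathfrak c.
\]
Consequently there are $\varepsilon_0,\ldots,\varepsilon_M\in\mathfrak c$ with
\[
 Q(\widetilde u,\widetilde v)=Q(u,v)(1+\varepsilon_0),\qquad
 P_i(\widetilde u,\widetilde v)=Q(u,v)(f_i+\varepsilon_i).
\]
Thus $\phi_i=P_i(\widetilde u,\widetilde v)/Q(\widetilde u,\widetilde v)$ lies
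in $R\cap\operatorname{Frac}R'=R'$, and $\phi_i\equiv f_i$ modulo
$\mathfrak c$. The fractions $P_i/Q$ satisfy the equations of $W$. Clearing
denominators and substituting $(\widetilde u,\widetilde v)$, we see that the
$\phi_i$ satisfy them as well. So $\Phi=(\phi_1,\ldots,\phi_M)$ is the required
map.
\end{proof}

The remaining step follows the proof of \cite[Proposition~2.3]{DKZ}.

\begin{proposition}\label{prop:criterion}
Let $Y$ be a smooth complete $n$-fold. Suppose that every point $y\in Y$ is
accessible from a smooth quasiprojective $n$-fold with a moving family of
involutions. Then $Y$ is elliptic. More precisely, every $y\in Y$ has a
neighborhood $U$ and $n$ morphisms $S\colon U\times\PP^1\to Y$ with
$S(z,0)=z$, whose velocities at $(y,0)$ form a basis of $T_yY$.
\end{proposition}

\begin{proof}
Fix $y$, accessible from $V$, and take $u'$, $c$ and $\Phi$ as in
Lemma~\ref{lem:retraction}. Having a local section, $\Phi$ is submersive at
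$(u'(y),c(y))$. Put $m=n+N'$, and regard
\[
 \Theta(x,b,b')=\Phi(j_b(x),b'),\qquad (b,b')\in\A^n\times\A^{N'},
\]
as a rational map $V\times\PP^m\dashrightarrow Y$. Its indeterminacy locus $I$
has codimension at least two, because $Y$ is complete. Hence the fibers
$I_x\subset\PP^m$ have codimension at least two for $x$ in a dense open subset
$V'\subset V$. Choose $b_0$ satisfying \eqref{eq:general} for $u'(y)$ and
$V'$, and for $z$ near $y$ put
\[
 \xi(z)=j_{b_0}(u'(z)),\qquad\eta(z)=(b_0,c(z)).
\]
Then $\Theta$ is regular at $(\xi(y),\eta(y))$, and $\Theta(\xi(z),\eta(z))=z$.
By \eqref{eq:general}, the differential of $\Theta(\xi(y),\cdot)$ at $\eta(y)$
is surjective.

For general $e\in k^m$, the projective line through $\eta(y)$ with direction
$e$ misses $I_{\xi(y)}$. Since $\PP^1$ is complete,
\[
 S_e(z,t)=\Theta\bigl(\xi(z),\eta(z)+te\bigr)
\]
defines a morphism $U\times\PP^1\to Y$ for some neighborhood $U$ of $y$. For
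$n$ general vectors $e$, the velocities form a basis of $T_yY$. Now apply
Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}\label{rem:examples}
(1) If a birational map $Y\dashrightarrow V$ is regular at $y$, then $y$ is
accessible from $V$, with $N=0$.

(2) The formula $j_a(x)=a-x$ gives a moving family on $\A^n$. If $Y$ is
rational, each of its points is accessible from $\A^n$: take $u$ constant and
$v$ birational. In this case the proposition is due to \cite{Ban,Kal}.

(3) A product of varieties with moving families has a moving family.

(4) A smooth cubic threefold $V$ has a moving family, see \cite{KZ,DKZ}. One
fixes a dominant map $\varphi\colon\A^3\dashrightarrow V$ and lets $j_a(x)$ be
the third point of $V$ on the line through $\varphi(a)$ and $x$, whenever this
line meets $V$ in exactly three points.
\end{remark}

\section{Moving involutions on singular quartic double spaces}
\label{sec:involutions}

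In this section $X$ is a normal quartic double $n$-fold that is not an
elliptic cone. Normality means that $F$ is squarefree. We need a formula for
the involutions of \cite[Section~3]{DKZ} that remains meaningful on singular
and reducible curves.

Let $p=(z_p,w_p)$ and $x=(z_x,w_x)$ be points of $X$ with $w_p\ne0$ and
$\pi(p)\ne\pi(x)$. Let $\ell$ be the line joining $\pi(p)$ and $\pi(x)$, and put
$E_\ell=\pi^{-1}(\ell)$. Expand
\[
 F(sz_p+tz_x)=w_p^2s^4+P_1s^3t+P_2s^2t^2+P_3st^3+w_x^2t^4,
\]
so that $P_1=dF_{z_p}(z_x)$ and $P_3=dF_{z_x}(z_p)$. Set
\[
 \lambda=\frac{P_1}{2w_p},\qquad g(s,t)=w_ps^2+\lambda st+w_xt^2.
\]
Thus $g$ is the unique quadratic form on $\ell$ for which the curve $w=g$ is
tangent to $E_\ell$ at $p$ and passes through $x$. We have
\begin{equation}\label{eq:alphabeta}
\begin{gathered}
 F(sz_p+tz_x)-g^2=st^2(\alpha s+\beta t),\\
 \alpha=P_2-\lambda^2-2w_pw_x,\qquad \beta=dF_{z_x}(z_p)-2\lambda w_x.
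\end{gathered}
\end{equation}
Let $U_0\subset X\times X$ be the open set of pairs as above with
$(\alpha,\beta)\ne(0,0)$. This last condition is automatic when $F|_\ell$ is
not a square. The fourth intersection point
\begin{equation}\label{eq:involution}
 i_p(x)=\bigl(\beta z_p-\alpha z_x,\ g(\beta,-\alpha)\bigr)
\end{equation}
of the two curves defines a morphism $U_0\to X$, and hence a rational map
$i\colon X\times X\dashrightarrow X$. Put
\[
 \Omega_X=\{(p,x)\in U_0:\ \alpha\ne0,\ x\in X_\reg,\ i_p(x)\in X_\reg\}.
\]
For smooth $X$, the following lemma corresponds to
\cite[Lemmas~3.1 and~3.2]{DKZ}.

\begin{lemma}\label{lem:involution}
If $(p,x)\in\Omega_X$, then $(p,i_p(x))\in\Omega_X$ and $i_p(i_p(x))=x$. For
every $x\in X_\reg$, the map $p\mapsto i_p(x)$, defined where
$(p,x)\in\Omega_X$, is dominant.
\end{lemma}

\begin{proof}
Put $x'=i_p(x)$. The condition $\alpha\ne0$ says that $\pi(x')\ne\pi(p)$. By
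uniqueness, the pairs $(p,x)$ and $(p,x')$ give the same form $g$ on $\ell$.
The nonzero form $F|_\ell-g^2$ has divisor $2\pi(p)+\pi(x)+\pi(x')$, which is
symmetric in $x$ and $x'$. This proves the first assertion.

Let $x\in X_\reg$. Since $B$ is reduced and $\pi(x)\notin\Sing B$, a general
line $\ell$ through $\pi(x)$ meets $B$ in four distinct points. Then $E_\ell$
is a smooth genus-one curve in $X_\reg$, on which $2p+x+i_p(x)$ is the divisor
of a section of $\pi^*\OO(2)$. So $p\mapsto i_p(x)$ is multiplication by $-2$
followed by a translation. This map is nonconstant and has finitely many fixed
points. As $\alpha=0$ means that $i_p(x)=p$, all but finitely many
$p\in E_\ell$ satisfy $(p,x)\in\Omega_X$, and their images are dense in
$E_\ell$. These curves sweep out a dense subset of $X$.
\end{proof}

A morphism $\gamma\colon\PP^1\to X_\reg$ is \emph{very free} if $\gamma^*T_X$
is ample. We use the theorem of Keel and McKernan that the smooth locus of a
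del Pezzo surface with quotient singularities contains a very free rational
curve \cite{KM}; see also \cite{Xu}.

\begin{lemma}\label{lem:planes}
The variety $X_\reg$ contains a very free rational curve. The lines $\ell$ for
which $F|_\ell$ is a square, possibly zero, form a closed subset of
codimension at least two in $\Gr(1,n)$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\PP^n$ be a general plane. The quartic $B\cap\Pi$ is reduced.
If it had a point of multiplicity four, it would consist of four concurrent
lines. By Bertini's theorem $B$ would then consist of four hyperplanes. They
would belong to a pencil, since their traces on a general plane do, and $X$
would be an elliptic cone. A reduced plane quartic without a fourfold point
has only simple singularities. Therefore $X_\Pi=\pi^{-1}(\Pi)$ is a del Pezzo
surface with Du Val singularities, with anticanonical bundle $\pi^*\OO(1)$.

The smooth locus of $X_\Pi$ lies in $X_\reg$ and has normal bundle
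$\pi^*\OO(1)^{\oplus(n-2)}$. So a very free curve in this locus is also very
free in $X_\reg$.

If $\ell\subset\Pi$ and $F|_\ell$ is a nonzero square, then $E_\ell$ consists of
two smooth rational curves of anticanonical degree one. They give
$(-1)$-curves on the minimal resolution of $X_\Pi$, which has only finitely
many such curves. Hence the closed subset in the statement meets the dual
plane $\Pi^\vee\subset\Gr(1,n)$ in a finite set. It cannot contain a prime
divisor, since every prime divisor on the Grassmannian is ample.
\end{proof}

Let $Z$ be as in Theorem~\ref{thm:reg}. Let $J\subset X\times X$ be the closed
set of pairs at which $i$ either is not regular or takes a value in $Z$. Put
$J_y=\{p:(p,y)\in J\}$.

\begin{lemma}\label{lem:codim}
For general $y\in X$, the set $J_y$ has codimension at least two in $X$.
\end{lemma}

\begin{proof}
Since $X\times X$ is normal and $X$ is complete, the indeterminacy locus of $i$
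has codimension at least two. So does its fiber over a general $y$. We may also
assume that $\pi(y)\notin B\cup\pi(Z)$. By Lemma~\ref{lem:planes}, we may
assume that the lines through $\pi(y)$ on which $F$ is a square form a family
of dimension less than $n-2$.

Suppose that $J_y$ contains a prime divisor $D$. Then $i_p(y)\in Z$ for
general $p\in D$. The points $\pi(p)$, $\pi(y)$ and $\pi(i_p(y))$ are collinear
wherever $i$ is regular, since they are so on $U_0$. Hence $\pi(D)$ lies in the
cone over $\pi(Z)$ with vertex $\pi(y)$. For dimension reasons it is a
component of this cone, so it is the union of an $(n-2)$-dimensional family of
lines through $\pi(y)$.

For a general line $\ell$ of this family, $F|_\ell$ is not a square. So
$E_\ell$ is integral and lies in $D$. For general $p\in E_\ell$ we have
$(p,y)\in U_0$, and $i_p(y)$ lies in the finite set $Z\cap E_\ell$. Thus
$i_p(y)=y'$ does not depend on $p$, and $\pi(y')\ne\pi(y)$. The curves $w=g$
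through $y$ and $y'$ form a pencil $g=g_0+cg_1$, $c\in k$, where $g_1$
vanishes at $\pi(y)$ and $\pi(y')$. At a general $p\in E_\ell$, some member of
the pencil is tangent to $E_\ell$. Hence the nonconstant function
$(w-g_0)/g_1$ on $E_\ell$ has zero differential. This is impossible in
characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $x\in X\setminus Z$, and let $p\in X$ be general. By
Lemma~\ref{lem:involution}, $(p,x)\in\Omega_X$, and $y=i_p(x)$ is general in
the sense of Lemma~\ref{lem:codim}. As in \eqref{eq:general}, the map
$q\mapsto i_q(y)$ is \'etale at $p$. Since $i_p(y)=x$, we have $p\notin J_y$.

By Lemma~\ref{lem:planes}, very free curves cover a dense open subset of
$X_\reg$. So there is a very free $\gamma$ with $\gamma(0)=p$. The bundle
$\gamma^*T_X\otimes\OO(-1)$ is globally generated. Therefore a general
deformation of $\gamma$ fixing $\gamma(0)$ misses the codimension-two set
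$J_y$, see \cite[II.3.7]{Kol}, and the derivatives at $0$ of these
deformations are dense in $T_pX$. Choose $n$ of them,
$\gamma_1,\ldots,\gamma_n$, missing $J_y$ and with independent derivatives at
$0$. As $J$ is closed and $\PP^1$ is complete, the formulas
\[
 S_\nu(z,t)=i_{\gamma_\nu(t)}(i_p(z))
\]
define morphisms $U\times\PP^1\to X\setminus Z$ for some neighborhood $U$ of
$x$. They satisfy $S_\nu(z,0)=z$, and their velocities span $T_xX$.
Lemma~\ref{lem:local} completes the proof.
\end{proof}

\begin{corollary}\label{cor:family}
For every $p_0\in X_\reg$ there is a morphism $\varphi\colon\A^n\to X_\reg$
with $\varphi(0)=p_0$ that is \'etale at $0$. In particular, $X$ is
unirational, and $j_a=i_{\varphi(a)}$ is a moving family of involutions on
$X_\reg$.
\end{corollary}

\begin{proof}
Restrict a dominating spray on $X_\reg$ to a suitable $n$-dimensional subspace
of its fiber over $p_0$. The last assertion follows from
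Lemma~\ref{lem:involution}.
\end{proof}

\section{Ellipticity of resolutions}\label{sec:resolutions}

Let $x$ be a singular point of a quartic double $n$-fold $X$. In coordinates
with $\pi(x)=(1:0:\cdots:0)$ we have
\begin{equation}\label{eq:expansion}
 F=z_0^2F_2+z_0F_3+F_4,
\end{equation}
where $F_d$ is a form of degree $d$ in $z_1,\ldots,z_n$. The sextic
$\Delta=F_3^2-4F_2F_4$ is the discriminant of the classical conic bundle given
by projection from $x$; cf.\ \cite[Section~3]{CPS}. It satisfies
\begin{equation}\label{eq:square}
 4F_2F=(2z_0F_2+F_3)^2-\Delta.
\end{equation}

\begin{lemma}\label{lem:discriminant}
Suppose that $n\ge3$, that $X$ has isolated singularities, and that $F_2$ has
rank at least two. Then $\Delta$ is nonzero and squarefree.
\end{lemma}

\begin{proof}
Otherwise $G^2$ divides $\Delta$ for some irreducible form $G$ in
$z_1,\ldots,z_n$. If $G$ does not divide $F_2$, then by \eqref{eq:square} the
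quartic $B$ is singular along
\[
 \{G=2z_0F_2+F_3=0,\ F_2\ne0\}.
\]
If $G$ divides $F_2$, then it divides $F_3$. Since $F_2$ is squarefree, it also
divides $F_4$, and $F$ is reducible. In both cases $\dim\Sing B\ge n-2\ge1$, a
contradiction.
\end{proof}

The next proposition is the main step in the proof of
Theorem~\ref{thm:main}. Under its hypotheses $X$ is normal and is not an
elliptic cone, so Section~\ref{sec:involutions} applies.

\begin{proposition}\label{prop:escape}
Let $X$ and $x$ be as in Lemma~\ref{lem:discriminant}. Let $\rho\colon Y\to X$
be a resolution, and let $y\in\rho^{-1}(x)$ be a point at which $\JJ\OO_Y$ is
principal. Then $y$ is accessible from $X_\reg$.
\end{proposition}

\begin{proof}
Put $\OO=\OO_{Y,y}$ and $\JJ\OO=h\OO$. Since $x$ is an isolated singular
point, the sets $\{h=0\}$ and $\rho^{-1}(x)$ coincide near $y$. Write
$\rho=(z_\rho,w_\rho)$ in the chart $z_0=1$. Then
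\[
 w_\rho=h\,\omega,\qquad dF_{z_\rho}=h\,l,
\]
where $\omega\in\OO$ and $l$ is a linear form with coefficients in $\OO$. Their
values $\omega_y$ and $l_y$ at $y$ are not both zero. Euler's formula gives
$l(z_\rho)=4h\omega^2$, so $l_y$ involves only $z_1,\ldots,z_n$. By
\eqref{eq:alphabeta}, for any center $p$ we have
\begin{equation}\label{eq:beta}
 \beta(p,\rho)=h\bigl(l(z_p)-2\lambda\omega\bigr).
\end{equation}
We will find a germ $p\colon(Y,y)\to X_\reg$ for which both $\alpha(p,\rho)$
and $\beta(p,\rho)$ generate $h\OO$. Then $h$ can be cancelled in
\eqref{eq:involution}.

\smallskip\noindent
\emph{Step 1. The center at $y$.}
For a pair $(p,x)$ we have $w_x=0$, while $P_1$ and $P_2$ are the values of
$2z_0F_2+F_3$ and $F_2$ at $z_p$. Hence \eqref{eq:square} gives
\begin{equation}\label{eq:alpha}
 \alpha(p,x)=F_2(z_p)-\lambda^2=-\frac{\Delta(z_p)}{4F(z_p)}.
\end{equation}
The squarefree sextic $\Delta$ does not divide any nonzero form of degree at
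most three. So there is $\zeta\in k^n$ such that
\[
 \Delta(\zeta)=0,\qquad d\Delta_\zeta\ne0,\qquad F_2(\zeta)\ne0,
\]
and $l_y(\zeta)\ne0$ unless $l_y=0$. Choose $\zeta_0\in k$ with
$F(\zeta_0,\zeta)\ne0$. Let $w_0$ be a square root of this value, and put
$p_0=((\zeta_0,\zeta),w_0)\in X_\reg$.

By \eqref{eq:alpha}, for the pair $(p_0,x)$ we have
$\lambda^2=F_2(\zeta)\ne0$. Changing the sign of $w_0$ changes that of
$\lambda$. We can therefore choose the sign so that
\begin{equation}\label{eq:unit}
 l_y(\zeta)-2\lambda\omega_y\ne0.
\end{equation}
Since $\pi$ is \'etale at $p_0$, formula \eqref{eq:alpha} also shows that
$\alpha(\cdot,x)$ vanishes at $p_0$ with nonzero differential. Restrict the
map $\varphi$ of Corollary~\ref{cor:family} to a general line through the
origin. This gives a morphism $\gamma\colon\A^1\to X_\reg$ with
$\gamma(0)=p_0$ such that $\alpha(\gamma(t),x)$ has a simple zero at $t=0$.
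Here and below we use coordinates of $\gamma(t)$ that are regular at $t=0$
and extend those of $p_0$.

\smallskip\noindent
\emph{Step 2. Correction along the exceptional divisor.}
Consider the element
\[
 f(t)=\alpha(\gamma(t),\rho)-h
\]
of the local ring of $\A^1\times Y$ at $(0,y)$. Its derivative $f'$ with
respect to $t$ is a unit. The function $f(0)\in\OO$ vanishes on
$\rho^{-1}(x)$, so it belongs to $\mathfrak a=\sqrt{h\OO}$. Newton's iteration
\[
 \tau_0=0,\qquad\tau_{m+1}=\tau_m-f(\tau_m)/f'(\tau_m)
\]
produces $\tau_m\in\mathfrak a$ with $f(\tau_m)\in\mathfrak a^{2^m}$. After
finitely many steps we obtain $\tau\in\mathfrak a$ with $f(\tau)\in h^2\OO$.
Put $p=\gamma(\tau)$. This is a germ of a morphism with $p(y)=p_0$, and
\[
 \alpha(p,\rho)=h\alpha_1,\qquad\beta(p,\rho)=h\beta_1.
\]
Here $\alpha_1\in1+h\OO$ is a unit, and $\beta_1$ is a unit by \eqref{eq:beta}
and \eqref{eq:unit}.

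\smallskip\noindent
\emph{Step 3. The map $u$.}
Let $g$ be the quadratic form associated with $(p,\rho)$; its coefficients lie
in $\OO$. The vectors $z_p$ and $z_\rho$ are independent at $y$. Therefore
\[
 u=\bigl(\beta_1z_p-\alpha_1z_\rho,\ g(\beta_1,-\alpha_1)\bigr)
\]
is a germ of a morphism $(Y,y)\to X$, equal to $i_p(\rho)$ where $h\ne0$.

As $\beta_1(y)\ne0$, the point $\pi(u(y))$ has the form $(\zeta_0':\zeta)$.
Suppose that it is a singular point of $B$. Then $F$, $dF$ and, in particular,
$\partial F/\partial z_0=2z_0F_2+F_3$ vanish there. Differentiating
\eqref{eq:square} gives $d\Delta_\zeta=0$, contrary to the choice of $\zeta$.
Hence $u(y)\in X_\reg$.

For general $z\in Y$ we now have $(p(z),\rho(z))\in\Omega_X$. By
Lemma~\ref{lem:involution}, $(p(z),u(z))\in\Omega_X$ and
$i_{p(z)}(u(z))=\rho(z)$. Thus $y$ is accessible from $X_\reg$, with $v=\tau$
and
\[
 \Psi(x',t)=\rho^{-1}\bigl(i_{\gamma(t)}(x')\bigr).\qedhere
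\]
\end{proof}

In dimension three, nonisolated singularities can be handled by the classical
description of quartic surfaces with a double curve.

\begin{lemma}\label{lem:curves}
Let $X$ be a quartic double solid with nonisolated singularities that is not
an elliptic cone. Then either $X$ is rational, or there is a birational map
$\mu$ from $X$ to a smooth cubic threefold such that $\mu\circ\rho$ is a
morphism for every resolution $\rho\colon Y\to X$ with $\JJ\OO_Y$ invertible.
\end{lemma}

\begin{proof}
If $F$ is not squarefree, then $X$ is birational to a quadric. So assume that
$X$ is normal. By Corollary~\ref{cor:family} it is unirational. By the theorems
of L\"uroth and Tsen, it is then rational whenever it is birational to a
family of quadric surfaces over a curve. (If the fibers are pairs of planes,
pass to the Stein factorization.) If $F=Q_1Q_2$ is a product of quadratic
forms, the substitution $w=tQ_1$ gives such a family, namely $t^2Q_1=Q_2$.

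Let $F=LC$, with $L$ linear and $C$ cubic. The substitution $w=rL$ gives a
birational map
\[
 \mu\colon X\dashrightarrow V=\{r^2L=C\}\subset\PP^4,\qquad
 \mu(z,w)=(Lz:w)=(wz:C).
\]
If $V$ is singular, then it has a double point or is a cone over a unirational
surface, so it is rational. Assume that $V$ is smooth. Then $dL$ and $dC$ are
independent along the curve $L=C=0$, since a relation $dC=r^2dL$ there would
give a singular point of $V$. Away from this curve $\mu$ is regular, and along
it $\JJ=(w,L,C)$. If this ideal becomes principal at a point $y\in Y$ over the
curve, then the relation $w^2=LC$ shows that it is generated by $L$ or by $C$.
Accordingly, the first or the second formula for $\mu$ is regular at $y$.

Finally, let $B$ be irreducible and singular along an irreducible curve
$\Sigma$. A general plane section of $B$ has at most three singular points, so
$\deg\Sigma\le3$. The curve $\Sigma$ is not a plane cubic, as its plane would
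then lie in $B$. Three cases remain.

If $\Sigma$ is the line $z_0=z_1=0$, then $F\in(z_0,z_1)^2$. The substitution
$z_1=tz_0$, $w=rz_0$ gives a family of quadric surfaces with parameter $t$.

If $\Sigma$ is a conic $L=Q=0$, then $F\in(L,Q)^2$. Since $L$ does not divide
$F$, completing the square gives $F=Q_1^2+L^2Q_2$. The substitution
$w=Q_1+tL^2$ gives the family of quadrics $2tQ_1+t^2L^2=Q_2$.

If $\Sigma$ is a twisted cubic, then the net $\langle Q_1,Q_2,Q_3\rangle$ of
quadrics through it makes the blow-up of $\PP^3$ along $\Sigma$ a
$\PP^1$-bundle over $\PP^2$. Quartics singular along $\Sigma$ are sections of
the pullback of $\OO_{\PP^2}(2)$. So $F=q(Q_1,Q_2,Q_3)$ for a quadratic form
$q$, and $X$ is birational to the product of $\PP^1$ and the quadric surface
$w^2=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho\colon Y\to X$ be a resolution with $\JJ\OO_Y$ invertible. If $X$ is a
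cone with an isolated singularity, we require in addition that the maximal
ideal of the vertex become invertible on $Y$. By Hironaka's theorem, some
projective resolution $\widetilde X$ that is an isomorphism over $X_\reg$ has
these properties. They pass to every resolution factoring through
$\widetilde X$. So it suffices to check that $Y$ satisfies the hypothesis of
Proposition~\ref{prop:criterion}.

If $X$ is rational, this is Remark~\ref{rem:examples}(2). In particular this
covers $n=2$, where $X$ is a del Pezzo surface with Du Val singularities. If
$n=3$ and the singularities are not isolated, apply Lemma~\ref{lem:curves} and
Remark~\ref{rem:examples}(1),~(4). From now on, $X$ is irrational, $n\ge3$,
and the singularities are isolated.

Suppose that $X$ is not a cone. By Corollary~\ref{cor:family}, $X_\reg$ has a
moving family of involutions. The points of $\rho^{-1}(X_\reg)$ are accessible
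from it by Remark~\ref{rem:examples}(1). Let $x$ be a singular point, and write
$F$ as in \eqref{eq:expansion}. Assume that $F_2=L^2$ for a linear form $L$,
possibly zero. The substitution $w=r+z_0L$ turns the equation of $X$ into
\[
 z_0(2rL-F_3)=F_4-r^2.
\]
Since $X$ is not a cone, $L$ and $F_3$ are not both zero. So $X$ is rational,
contrary to our assumption. Hence $F_2$ has rank at least two, and every point
of $\rho^{-1}(x)$ is accessible by Proposition~\ref{prop:escape}.

Suppose now that $X$ is a cone, so that $F=F(z_1,\ldots,z_n)$. The same
equation defines a smooth quartic double $(n-1)$-fold $X_0$. We claim that the
projection $X\dashrightarrow X_0$ induces a morphism $\mu\colon Y\to X_0$. This
is clear away from the vertex. At a point $y$ over the vertex, write
$(w,z_1,\ldots,z_n)\OO_{Y,y}=(h)$ in the chart $z_0=1$. Then $w^2\in(h^4)$, so
$w\in(h^2)$. Hence some $z_i/h$ is a unit, and
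$\mu=(z_1/h,\ldots,z_n/h,w/h^2)$ is regular at $y$.

The variety $V=X_0\times\A^1$ has a moving family of involutions, by
Corollary~\ref{cor:family} and Remark~\ref{rem:examples}(2),~(3). Put
$v=z_0/z_1$. The map $(\mu,v)\colon Y\dashrightarrow V$ is birational; let
$\psi$ be its inverse. Every point of $Y$ is then accessible from $V$, with
$u=(\mu,0)$ and $\Psi((x',s),t)=\psi(x',t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nodal}]
A nodal $X$ is not a cone, and $\JJ$ is the ideal of the set of nodes. So (a)
is a case of Theorem~\ref{thm:main}.

For (b), let $Y\to X$ be a small resolution. We may assume that $X$ is
singular. Then $X$ is not $\mathbb Q$-factorial, since the exceptional locus of
a birational morphism onto a $\mathbb Q$-factorial variety has pure
codimension one. By Cheltsov, Przyjalkowski and Shramov
\cite[Theorem~1.5 and Example~1.4]{CPS}, either $X$ is rational, or it has a
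small resolution $\rho_0\colon Y_0\to X$, where $Y_0$ is the blow-up of a
smooth cubic threefold $V$ at a point. The first case is covered by
Remark~\ref{rem:examples}(2).

Consider the second case. A threefold node has exactly two small resolutions,
corresponding to the rulings of its projectivized tangent cone. The deck
involution $\sigma\colon w\mapsto-w$ acts on this quadric as a reflection, so
it exchanges the rulings. Thus, over a neighborhood of each node, $Y$ is
isomorphic to one of the resolutions $\rho_0$ and $\sigma\circ\rho_0$. It
follows that for every $y\in Y$ some birational map $Y\dashrightarrow V$ is
regular at $y$. Remark~\ref{rem:examples}(1),~(4) and
Proposition~\ref{prop:criterion} now apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Take $\widetilde X$ as in the proof of Theorem~\ref{thm:main}. Near each point
$y$, Proposition~\ref{prop:criterion} gives morphisms
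$S\colon U\times\PP^1\to\widetilde X$ with $S(z,0)=z$ whose velocities form a
basis of $T_y\widetilde X$. The curves $S(y,\cdot)$ are nonconstant, so
$L^{-1}$ has negative degree on them. By \cite[Lemma~4.1]{DKZ}, the existence
of such morphisms implies that the complement of the zero section in $L^{-1}$
is elliptic.
\end{proof}

\end{document}
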